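\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb C}
\def\PP{\mathbb P}

\title[Horizontal subvarieties of principal bundles]{Horizontal subvarieties\\ of principal meromorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short geometric proof is given of a theorem of Moosa and Pillay: over a base of algebraic dimension zero, a principal meromorphic bundle with algebraic structure group has a proper horizontal subvariety if and only if it has a proper principal sub-bundle.
It is shown directly that a minimal horizontal subvariety is a principal sub-bundle for its own stabiliser.
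Binding groups, prime models and Douady spaces are not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
This note is about principal bundles in bimeromorphic geometry.
The spaces are Zariski open subsets of compact complex spaces, the maps are holomorphic and extend meromorphically to the boundary, and the structure group is a complex algebraic group, which need be neither linear nor connected.
Given such a bundle $f:X\to Y$, call a subset of~$X$ {\em horizontal} if its image is Zariski dense in~$Y$.
A reduction of the structure group to a proper algebraic subgroup, over a nonempty Zariski open subset of~$Y$, yields a proper horizontal subvariety.
Moosa and Pillay~\cite[Theorem~1.1]{mp} proved a converse for bases on which every meromorphic function is constant:

\begin{theorem}
\label{main}
Let $f:X\to Y$ be a principal meromorphic $G$-bundle, where~$G$ is any complex algebraic group and~$Y$ has algebraic dimension zero.
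The following are equivalent:
\begin{itemize}
\item[(i)]
The only horizontal Zariski closed subset of~$X$ is~$X$ itself.
\item[(ii)]
There is no proper algebraic subgroup $H<G$ for which~$f$ has a principal meromorphic $H$-sub-bundle.
\end{itemize}
\end{theorem}

We prove this as Corollary~\ref{cor:main} below.
The terminology, which is that of~\cite{mp}, is explained in Sections~\ref{sec:prelims} and~\ref{sec:bundles}.
There are no smoothness or K\"ahler hypotheses.

The original proof is model-theoretic.
It passes to a saturated model of the theory of compact complex spaces, takes a prime model over a generic point of~$Y$, and uses the binding group theorem to attach a subgroup of~$G$ to the generic fibre.
An orbit of that subgroup is then turned into a subvariety of~$X$ by means of Douady spaces and Hironaka's flattening theorem~\cite[Lemma~3.1]{mp}.
For~$X$ of K\"ahler type, Moosa and Pillay mention a second derivation, from a result of Campana, which also uses prime models.
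We know of no other proof.

The argument given here uses only the textbook results listed in Fact~\ref{facts}.
It has two steps:

\medskip

(1)
If a constructible subset of $Y\times\PP^n$ is horizontal, then so is its intersection with $Y\times\{c\}$ for some $c\in\PP^n$.
This is Lemma~\ref{slice}, and it is the only place where the hypothesis on~$Y$ enters.

\medskip

(2)
Let $Z\subseteq X$ be a minimal horizontal Zariski closed set, with stabiliser~$H$.
By minimality, $Z\cap Zg^{-1}$ is not horizontal for any single $g\notin H$.
By~(1), the union of all these intersections is not horizontal either.
So the general fibre of~$Z$ is one $H$-orbit.
This is Proposition~\ref{minimal}.

\medskip

Both steps have precedents.
The second follows the pattern of the torsor theorem of Picard--Vessiot theory, in which a minimal invariant subvariety turns out to be a torsor for its stabiliser; see~\cite[Chapter~1]{vdps}, and~\cite[Appendix~A]{bc} for a version on principal bundles.
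The first is a geometric counterpart of the observation, in the proof of~\cite[Lemma~4.3]{mp}, that a prime model over a generic point of~$Y$ has no new field elements.
We prove it by the classical symmetric function argument behind the invariance of algebraic dimension under generically finite maps (compare~\cite[\S3]{ueno}).
Our contribution is to show that these two steps suffice.
The other results of~\cite{mp} are neither used nor reproved.

\bigskip
\section{Preliminaries on meromorphic varieties}
\label{sec:prelims}

\noindent
A {\em meromorphic variety} is a dense subset~$X$ of a specified reduced compact complex space~$\overline X$, with $\overline X\setminus X$ closed analytic.
Its {\em Zariski closed} subsets are the traces on~$X$ of closed analytic subsets of~$\overline X$.
They form a noetherian topology, and their finite boolean combinations are the {\em constructible} sets.
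Products are compactified by products, and Zariski locally closed subsets by their closures.
A holomorphic map $X\to X'$ is {\em definable} if it is the restriction of a meromorphic map from~$\overline X$ to~$\overline{X'}$.
An irreducible~$Y$ has {\em algebraic dimension zero}, written $a(Y)=0$, if all meromorphic functions on~$\overline Y$ are constant.

Quasi-projective varieties are meromorphic varieties, and their morphisms are definable.
This includes algebraic groups~\cite{chow}, which we identify with their complex points.

We use the following standard results, together with the basic dimension theory of analytic sets; see~\cite{loj} and~\cite{fischer}.

\begin{fact}
\label{facts}
Let $X$ and $X'$ be meromorphic varieties.
\begin{itemize}
\item[(a)]
A constructible subset of~$X$ has the same closure in the Zariski and euclidean topologies, and it contains a dense Zariski open subset of that closure.
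\item[(b)]
{\em (Chevalley--Remmert)}
The projection to~$X$ of a constructible subset of $X\times X'$ is constructible.
\item[(c)]
Let $\pi:W\to W'$ be a surjective holomorphic map of irreducible compact complex spaces of the same dimension, and let $D\subseteq W$ be nonempty and Zariski open.
Then there is a nonempty Zariski open $U\subseteq W'$ such that $\pi^{-1}(U)\subseteq D$ and $\pi^{-1}(U)\to U$ is a finite unramified covering.
\item[(d)]
{\em (Chow)}
Closed analytic subsets of~$\PP^n$ are algebraic.
\end{itemize}
\end{fact}

By~(b), any set described in terms of constructible sets using ``and'', ``not'' and ``there exists'' is again constructible.

\begin{remark}
\label{graph}
A holomorphic map $\phi:X\to X'$ is definable if and only if its graph is constructible.
Indeed, let~$\Gamma$ be the euclidean closure of the graph in $\overline X\times\overline{X'}$.
By continuity, the part of~$\Gamma$ over~$X$ is just the graph.
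So~$\phi$ extends meromorphically exactly when~$\Gamma$ is analytic, and by~(a) this happens exactly when the graph is constructible.

In particular, definability is preserved by restriction to Zariski locally closed subsets.
Also, the preimage of a Zariski closed set under a definable holomorphic map is constructible and closed, and hence Zariski closed.
\end{remark}

\bigskip
\section{Constant slices in algebraic dimension zero}
\label{sec:slices}

\noindent
Fix an irreducible meromorphic variety~$Y$.
A subset of a space over~$Y$ is {\em horizontal} if its image in~$Y$ is Zariski dense.
As~$Y$ is irreducible, a finite union is horizontal only if one of its members is.
For $D\subseteq Y\times\PP^n$ and $c\in\PP^n$, we write
$$D^c:=\{y\in Y:(y,c)\in D\}.$$

\begin{lemma}
\label{slice}
Suppose $a(Y)=0$ and $D\subseteq Y\times\PP^n$ is constructible and horizontal.
Then $D^c$ is Zariski dense in~$Y$ for some $c\in\PP^n$.
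\end{lemma}

\begin{proof}
Intersecting with one of the standard affine charts, we may assume that $D\subseteq Y\times\CC^n$.
We induct on $n\geq 1$.

Suppose $n=1$.
As~$D$ is a finite union of irreducible Zariski locally closed sets, we may assume it is a nonempty Zariski open subset of an irreducible closed analytic set $W\subseteq\overline Y\times\PP^1$.
If $W=\overline Y\times\PP^1$, pick any $(y,c)\in D$.
Then $D^c$ is nonempty and Zariski open, so we are done.

Otherwise, since~$W$ projects onto~$\overline Y$, we have $\dim W=\dim Y$.
By Fact~\ref{facts}(c), over some nonempty Zariski open $U\subseteq Y$ the set~$D$ is an unramified covering of finite degree $m\geq 1$.
For $y\in U$ write
$$\prod_{(y,t)\in D}(T-t)=T^m+s_1(y)T^{m-1}+\cdots+s_m(y).$$
The functions~$s_k$ are holomorphic on~$U$.
Their graphs are constructible, because $s=s_k(y)$ holds if and only if there exist distinct $t_1,\dots,t_m$, with each $(y,t_i)\in D$, whose $k$th elementary symmetric function is $(-1)^ks$.
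By Remark~\ref{graph} the~$s_k$ are meromorphic on~$\overline Y$, and hence constant.
So the polynomial does not depend on~$y$, and any of its roots~$c$ satisfies $U\subseteq D^c$.

Suppose $n>1$.
Apply the case $n=1$ to the image of~$D$ under the projection $(y,t_1,\dots,t_n)\mapsto(y,t_n)$.
This gives $c_n\in\CC$ such that
$$\{(y,t)\in Y\times\CC^{n-1}:(y,t,c_n)\in D\}$$
is horizontal.
The induction hypothesis, applied to this set, gives the remaining coordinates of~$c$.
\end{proof}

\bigskip
\section{Principal $G$-bundles revisited}
\label{sec:bundles}

\noindent
We recall the two definitions from~\cite[\S4]{mp} that occur in Theorem~\ref{main}.

\begin{definition}
Let~$G$ be a complex algebraic group.
A {\em principal meromorphic $G$-bundle} consists of irreducible meromorphic varieties~$X$ and~$Y$, a definable holomorphic surjection $f:X\to Y$, and a definable holomorphic right action $X\times G\to X$ that is free and whose orbits are the fibres of~$f$.

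Let $H\leq G$ be an algebraic subgroup.
A Zariski closed set $Z\subseteq X$ is a {\em principal meromorphic $H$-sub-bundle} if, for some nonempty Zariski open $U\subseteq Y$, restricting~$f$ and the action makes $Z|_U:=Z\cap f^{-1}(U)$ a principal meromorphic $H$-bundle over~$U$.
\end{definition}

A Zariski closed subset of~$X$ will be called {\em minimal} if it is horizontal and none of its proper Zariski closed subsets is.
Minimal sets are irreducible, and by noetherianity every horizontal Zariski closed set contains one.
We write $Z_y:=Z\cap f^{-1}(y)$.

\begin{proposition}
\label{minimal}
Suppose $f:X\to Y$ is a principal meromorphic $G$-bundle, $a(Y)=0$, and $Z\subseteq X$ is minimal.
Then $H:=\{g\in G:Zg\subseteq Z\}$ is an algebraic subgroup of~$G$, and~$Z$ is a principal meromorphic $H$-sub-bundle.
\end{proposition}

\begin{proof}
Regard~$G$ as a locally closed subvariety of some~$\PP^n$.
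Every translate~$Zg$ is Zariski closed and horizontal, so by minimality $H=\{g\in G:Zg=Z\}$, which is a subgroup.
It is the intersection over $z\in Z$ of the Zariski closed sets $\{g\in G:zg\in Z\}$, so it is Zariski closed, and hence algebraic by Fact~\ref{facts}(d).

Consider the constructible set
$$D:=\{(y,g)\in Y\times(G\setminus H):\ zg\in Z\text{ for some }z\in Z_y\}.$$
For $g\in G\setminus H$ the Zariski closed set $Z\cap Zg^{-1}$ is properly contained in~$Z$, so $D^g=f(Z\cap Zg^{-1})$ is not Zariski dense.
All other slices of~$D$ are empty.
By Lemma~\ref{slice}, $D$ is not horizontal.
On the other hand, $f(Z)$ is constructible and Zariski dense.
So there is a nonempty Zariski open $U\subseteq Y$ that is contained in $f(Z)$ and disjoint from the projection of~$D$.

Let $y\in U$.
Then~$Z_y$ is nonempty and $H$-invariant.
Any two of its points are of the form~$z$ and~$zg$ with $g\in G$, and $g\in H$ because $(y,g)\notin D$.
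Thus~$Z_y$ is a single $H$-orbit.
Finally, $Z|_U$ is irreducible since~$Z$ is, and the restrictions $Z|_U\to U$ and $Z|_U\times H\to Z|_U$ are definable by Remark~\ref{graph}.
\end{proof}

\begin{corollary}
\label{cor:main}
Suppose $f:X\to Y$ is a principal meromorphic $G$-bundle and $a(Y)=0$.
Then~$X$ has a proper horizontal Zariski closed subset if and only if~$f$ has a principal meromorphic $H$-sub-bundle for some proper algebraic subgroup $H<G$.
\end{corollary}

\begin{proof}
An $H$-sub-bundle is horizontal.
If $H\neq G$ then it is a proper subset of~$X$, since freeness gives $zH\neq zG$ for every $z\in X$.

Conversely, a proper horizontal Zariski closed subset contains a minimal set $Z\neq X$.
By Proposition~\ref{minimal}, $Z$ is an $H$-sub-bundle, over some~$U$, for its stabiliser~$H$.
If $H=G$ then~$Z$ contains the nonempty Zariski open set $f^{-1}(U)$, and so $Z=X$ by the irreducibility of~$X$.
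Hence $H\neq G$.
\end{proof}

This proves Theorem~\ref{main}.
The same lemma shows that the reduction we have found is essentially unique.

\begin{remark}
Let $Z$ and $Z'$ be minimal, with stabilisers~$H$ and~$H'$.
The constructible set $\{(y,g)\in Y\times G:Z_yg\cap Z'_y\neq\emptyset\}$ projects onto $f(Z)\cap f(Z')$, so it is horizontal.
Lemma~\ref{slice} gives $g\in G$ with $Zg\cap Z'$ horizontal.
As~$Zg$ and~$Z'$ are both minimal, $Z'=Zg$ and $H'=g^{-1}Hg$.
So the bundle determines~$H$ up to conjugacy.
This subgroup plays the part that the dual binding group of~\cite[Lemma~4.3]{mp} plays in the original proof.
\end{remark}

\end{document}
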